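\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Cells and strata in GCBA spaces]{Cells and strata in geodesically complete spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a purely $n$-dimensional geodesically complete space with curvature bounded above, or GCBA space, is locally a finite union of closed $n$-balls, each $(1+\varepsilon)$-bi-Lipschitz to a star-shaped body in $\R^n$.
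This extends to all dimensions the covering by finitely many Lipschitz disks found by Nagano, Shioya, and Yamaguchi in dimension two.
We also prove that every GCBA space has a locally finite partition into manifolds, ordered so that the frontier of each one lies in the earlier ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The local topology of a finite-dimensional Alexandrov space with curvature bounded below is tame.
Small balls are cones \cite{Per}, and the space is stratified into manifolds by its extremal subsets \cite{PP}.

The situation is different for GCBA spaces, that is, separable, locally compact, locally geodesically complete spaces with curvature bounded above.
Already in dimension two, such a space need not be locally conical or triangulable (\cite{Kl}, \cite{NSY}).
Fujioka \cite{F} introduced extremal subsets of GCBA spaces and showed that they lack the properties which produce the stratification in \cite{PP}.
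This leaves the question of what finite description of a GCBA space is possible.

In dimension two it was answered by Nagano, Shioya, and Yamaguchi \cite{NSY}: small balls are unions of finitely many Lipschitz disks, although the disks may meet in a wild way.
In higher dimensions, Lytchak and Nagano \cite{LN} found an open dense Lipschitz manifold and covered the rest by countably many rectifiable pieces.
They obtained topological regularity for homology manifolds in \cite{LN:top}.
Nagano \cite{N} described the singularities of codimension one, and Fujioka and Gu \cite{FG} extended the countable decomposition to Busemann spaces.
In this paper we give finite descriptions in every dimension, valid near all singular points.

\begin{dfn}
An \textit{$\varepsilon$-cell} of dimension $n$ is a subset of a metric space that is $(1+\varepsilon)$-bi-Lipschitz to a compact set in $\R^n$ which is star-shaped with respect to every point of some open ball.
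\end{dfn}

An $\varepsilon$-cell is bi-Lipschitz homeomorphic to a closed Euclidean ball.
For a GCBA space $X$, let $X^n$ be the set of points of local dimension $n$.
We call $X$ \textit{purely $n$-dimensional} if $X=X^n$.

\begin{thm}\label{thm:cell}
Let $X$ be a GCBA space and $\varepsilon>0$.
Every compact subset of $X^n$ is covered by finitely many $n$-dimensional $\varepsilon$-cells contained in $X^n$.
\end{thm}

\begin{cor}
A compact, purely $n$-dimensional GCBA space is a finite union of bi-Lipschitz embedded closed $n$-balls.
Moreover, for any $\varepsilon>0$ there is a solid circular cone in $\R^n$, of fixed height and aperture, which admits a $(1+\varepsilon)$-bi-Lipschitz embedding with vertex at any prescribed point.
\end{cor}

\begin{rem}
The interiors of the cells do not cover in general.
In the cone over a contractible geodesically complete CAT($1$) space, as in \cite[Example 1.4]{F}, no top-dimensional disk has the vertex in its interior (see Lemma \ref{lem:fill}).
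In dimension two, \cite{NSY} also describes the intrinsic geometry of the disks and the topological singular set.
We do not generalize those results.
\end{rem}

The second theorem needs no assumption on the dimension.

\begin{thm}\label{thm:str}
Every GCBA space is the disjoint union of a locally finite, well-ordered family of subsets $S_\alpha$ with the following properties.
\begin{enumerate}
\item Each $S_\alpha$ is mapped homeomorphically onto an open subset of a Euclidean space by a Lipschitz map.
\item $\bar S_\alpha\setminus S_\alpha\subset\bigcup_{\beta<\alpha}S_\beta$.
\item $\dim S_\beta\le\dim S_\alpha$ whenever $\beta<\alpha$.
\end{enumerate}
In particular, a compact GCBA space has a finite filtration by closed subsets whose successive differences are manifolds.
\end{thm}

\begin{rem}
Unlike in the classical notion, the frontier of a stratum may meet earlier strata of the same dimension.
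This cannot be avoided.
Otherwise the non-manifold set of a $2$-dimensional space would, away from a discrete set, lie in a $1$-manifold, which fails for the wild examples in \cite{NSY}.
Theorem \ref{thm:str} also holds for the GNPC spaces of \cite{FG}; see Remark \ref{rem:bus}.
\end{rem}

Theorem \ref{thm:cell} gives no finiteness where $X^n$ accumulates on a part of higher dimension.

\begin{ques}
Is the closure of $X^n$ locally covered by finitely many $n$-dimensional $\varepsilon$-cells?
\end{ques}

Theorem \ref{thm:str} comes from covering a small ball by finitely many of the barycentric simplices of Kleiner \cite{Kl}.
These simplices may be pinched along Cantor sets, and the difficulty in Theorem \ref{thm:cell} is to avoid all pinching.
We sort the regular points by the geometry seen from them at all scales.
For the points of one type, the blow-up limits form a monotone one-parameter family.
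We show that a generic direction misses the singularities of codimension two in all these limits simultaneously.
Along the geodesics in that direction we find almost flat disks, which we glue by a partition of unity in the spirit of Reifenberg \cite{R}.

\step{Organization}
Section \ref{sec:pre} collects background material.
In Section \ref{sec:simp} we prove Theorem \ref{thm:str} and construct almost flat disks.
Section \ref{sec:blow} studies the blow-up limits and selects the generic direction.
In Section \ref{sec:cell} we complete the proof of Theorem \ref{thm:cell}.

\section{Preliminaries}\label{sec:pre}

We write $|xy|$ for the distance, $\dist_a=|a\cdot|$, and $B(p,r)$ for the open ball.
A proper, geodesically complete CAT($0$) space is called a \textit{GCAT($0$) space}.
See \cite{BH} and \cite{LN} for the basic notions.

\subsection{GCBA spaces}

A ball of radius $r\le1$ is \textit{tiny} if $r$ is small compared with the curvature bound $\kappa$ and the closed concentric ball of radius $10r$ is compact and CAT($\kappa$).
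Squared distance functions are strictly convex there.
We use the following facts from \cite[Theorems 1.1--1.3 and Sections 3--5]{LN} and \cite{Kl}.

The tangent cone $T_p$ is a GCAT($0$) space and is the blow-up limit at $p$.
Its dimension is the local dimension at $p$, which is upper semicontinuous.
The \textit{regular} points of $X^n$, those with $T_x\cong\R^n$, are dense in $X^n$.
In a space of dimension $n$, every point outside an $\mathcal H^n$-null set has a neighborhood bi-Lipschitz to an open ball in $\R^n$.
Rescalings of a tiny ball of dimension at most $n$, with moving base points and factors tending to infinity, subconverge to GCAT($0$) spaces of dimension at most $n$.
Angles are upper semicontinuous under convergence.

\subsection{Limits}

\begin{lem}\label{lem:bus}
Let $f$ be a $1$-Lipschitz function on a complete CAT($0$) space.
Suppose that every point issues a ray along which $f$ decreases at unit rate, and that these rays are mutually asymptotic.
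Then $f$ is their Busemann function $\beta$, up to a constant.
\end{lem}

\begin{proof}
Comparing with the points of the ray from $z$ gives $f-f(z)\le\beta-\beta(z)$.
Since this holds for every $z$, the function $f-\beta$ is constant.
\end{proof}

Consequently, if pointed spaces converge to a GCAT($0$) space, and rays or ever longer segments from the base points converge to a ray, then the associated normalized Busemann or distance functions converge to the Busemann function of that ray.

The next lemma is a form of the stability of strainers \cite[Section 7]{LN}.

\begin{lem}\label{lem:split}
Let $(Y_l,y_l)\to(Y,y)$ be GCAT($0$) spaces, and suppose that $T_y$ splits off $\R^m$.
Then every limit of $(\rho_l^{-1}Y_l,y_l)$ with $\rho_l\to0$ splits off $\R^m$.
Hence so does every limit of the cones $T_{y_l}$.
\end{lem}

\begin{proof}
Choose points $b_i^\pm$ in the directions $\pm e_i$ of an orthonormal basis of the factor, and lift them to $Y_l$.
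Let $\xi_l$ be a direction at a point $z_l\to y$.
Extend it to a unit segment.
By semicontinuity, its angles with $b_i^+$ and $b_i^-$ have sum at most $\pi+o(1)$.
The same holds for an opposite direction, so the sum tends to $\pi$.
It also follows that $\angle b_i^+z_lb_j^+\to\pi/2$ for $i\ne j$.
Thus the rescaled functions $\dist_{b_i^\pm}$ converge to Busemann functions with $\beta_i^++\beta_i^-=0$ and orthonormal gradients.
These give the splitting.
\end{proof}

\subsection{Fillings}

The following property of top-dimensional disks is standard; compare \cite{LS} and \cite{BKS}.

\begin{lem}\label{lem:fill}
Let $Y$ be a compact contractible metric space of dimension at most $n$.
Let $\iota,\iota':\bar B^n\to Y$ be continuous, with $\iota$ an embedding, and let $q\in\iota(\bar B^n)$.
If the boundary maps of $\iota$ and $\iota'$ are homotopic in $Y\setminus\{q\}$, then $q\in\iota'(\bar B^n)$.
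\end{lem}

\begin{proof}
Otherwise $\iota$, $\iota'$, and the homotopy form a map $g:\mathbb S^n\to Y$ which enters a small neighborhood $O$ of $q$ only through $\iota$.
Map $\iota(\bar B^n)\cup(Y\setminus O)$ to $\mathbb S^n$ so that the map is constant outside $O$ and has degree one on the disk.
Since $\dim Y\le n$, it extends to $Y$.
Its composition with $g$ has degree one and factors through a contractible space, a contradiction.
\end{proof}

\section{Simplices}\label{sec:simp}

In this section we prove Theorem \ref{thm:str} and construct the disks used later.

\subsection{Strata}

The first lemma is the one-sided form of the embedding by distance functions in \cite[Section 5]{LN}.

\begin{lem}\label{lem:net}
Let $B(p,r)$ be a tiny ball, or any ball in a GCAT($0$) space.
Let $\{b_i\}$ be a finite $(\varepsilon r/10)$-net in its boundary sphere, where $\varepsilon<1$.
Then for $x,y\in B(p,r/10)$,
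\[\max_i\,(|b_iy|-|b_ix|)\ge(1-\varepsilon)|xy|.\]
\end{lem}

\begin{proof}
Extend $yx$ beyond $x$ to a point $z$ of the sphere, and choose $b=b_i$ closest to $z$.
Put $t=|xy|/|yz|$.
By comparison, the point of $yb$ at distance $t|yb|$ from $y$ lies within $2t|zb|$ of $x$.
Hence $|by|-|bx|\ge t(|yz|-3|zb|)\ge(1-\varepsilon)|xy|$.
\end{proof}

Let $Y$ be a compact convex set and $f_1,\dots,f_N$ continuous strictly convex functions on $Y$.
For a nonempty set $I$ of indices, put
\[P_I=\{x\in Y\mid\text{no }y\in Y\text{ has }f_i(y)<f_i(x)\text{ for all }i\in I\}.\]
This is Kleiner's barycentric simplex.
It is compact and contains $P_J$ for $J\subset I$.
Put $P_I^\circ=P_I\setminus\bigcup_{J\subsetneq I}P_J$.
The next lemma is essentially contained in \cite{Kl}.

\begin{lem}\label{lem:simp}
The map $(f_i)_{i\in I}$, taken modulo the diagonal of $\R^I$, sends $P_I^\circ$ homeomorphically onto an open subset of $\R^{|I|-1}$.
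\end{lem}

\begin{proof}
For $t\in\R^I$, let $x(t)$ be the unique minimum point of $\max_{i\in I}(f_i-t_i)$.
It is continuous in $t$ and depends only on $t$ modulo the diagonal.
If $x\in P_I$, then $x=x(t)$ for $t_i=f_i(x)$.
In general, convexity gives $x(t)\in P_J$, where $J$ is the set of indices realizing the maximum at $x(t)$.
So if $x(t)\notin\bigcup_{J\subsetneq I}P_J$, which is an open condition on $t$, then $f_i(x(t))-t_i$ is independent of $i$.
Thus $t\mapsto x(t)$ is the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:str}]
Choose a locally finite family of closed tiny balls $\bar B(p,r)$ such that the balls $B(p,r/10)$ cover $X$.
In each of them take a net as in Lemma \ref{lem:net} with $\varepsilon=1/2$, and put $f_i=\dist_{b_i}^2$.

The simplex of the full index set contains $B(p,r/10)$.
Indeed, suppose that $y$ is closer than $x\in B(p,r/10)$ to every $b_i$.
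By convexity we may take $y$ arbitrarily near $x$, which contradicts Lemma \ref{lem:net}.

Hence the simplices $P_I$ of all the balls form a locally finite closed cover of $X$.
Well-order them as $P_\alpha$ so that $|I|$ is nondecreasing, and put $S_\alpha=P_\alpha\setminus\bigcup_{\beta<\alpha}P_\beta$.
The removed set is closed and contains all proper faces of $P_\alpha$.
So $S_\alpha$ is open in $P_\alpha^\circ$.
Discard the empty sets and apply Lemma \ref{lem:simp}.
\end{proof}

\begin{rem}\label{rem:bus}
This proof uses only the extension of geodesics, the comparison in Lemma \ref{lem:net}, and the strict convexity of squared distance functions.
All three hold in the tiny balls of a GNPC space, that is, a separable, locally compact, locally geodesically complete, locally Busemann space.
\end{rem}

\subsection{Flat disks}

A map $\psi$ from $B(0,\rho)\subset\R^n$ to a metric space is \textit{$\delta$-flat of size $\rho$} if it changes distances by at most $\delta\rho$.
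It need not be continuous.
Let $e_0,\dots,e_n$ be the unit vectors of a regular simplex in $\R^n$.
Put $a_i=\psi(\rho e_i/2)$ and
\[\phi=-\frac n{(n+1)\rho}\sum_{i=0}^n\dist_{a_i}^2\,e_i.\]
If $\psi$ is an isometric embedding, then $\phi\circ\psi$ is the identity.

We denote by $\varkappa(\delta)$ various quantities tending to $0$ with $\delta$, and by $C$ various constants depending only on $n$.
The \textit{inner half} of a parametrized disk is the image of the concentric ball of half the radius.

\begin{lem}\label{lem:disk}
Let $Y$ be a compact CAT($\delta/\rho^2$) space of dimension at most $n$ and diameter at most $10\rho$, where $\delta$ is small.
Let $\psi$ be a $\delta$-flat map of size $\rho$ into $Y$.
Then $\phi$ is $C$-Lipschitz and has a section $\iota$ over $\bar B(0,\rho/10n)$ whose image $D$ has the following properties.
\begin{enumerate}
\item $\iota$ is $(1+\varkappa(\delta))$-bi-Lipschitz and $\varkappa(\delta)\rho$-close to $\psi$.
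\item If $f$ is convex and $1$-Lipschitz, and $f\circ\psi$ is $\delta\rho$-close to an affine function $\ell$, then $f-\ell\circ\phi$ is $\varkappa(\delta)$-Lipschitz on $D$.
\item If $\psi'$ is $\delta$-flat and $\delta\rho$-close to $\psi$, then $\phi'-\phi$ is $\varkappa(\delta)$-Lipschitz on $D$.
\item Let $D'$ be a $2$-bi-Lipschitz image of an $n$-ball of radius $R\le\rho$, lying within $R/C$ of the inner half of $D$, with $C$ large. Then the inner half of $D'$ lies in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho=1$ and a sequence with $\delta\to0$.
The ultralimit is CAT($0$), and the limit of $\psi$ is an isometric embedding with convex image.

For $|h|\le1/5n$, let $\iota(h)$ minimize $\max_i(\dist_{a_i}^2-|h-e_i/2|^2)$.
Such $h$ lies in the interior of the simplex with vertices $e_i/2$, so in the limit the minimum point is $\psi(h)$.
Hence $\iota$ and $\psi$ are uniformly close.
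For any $n$ of the vertices, some point of the flat is strictly closer than $\psi(h)$ to all of them.
So eventually $\iota(h)$ lies in no proper face.
As in Lemma \ref{lem:simp}, all $n+1$ terms of the maximum are then equal at $\iota(h)$.
Thus $\iota$ is a continuous section of $\phi$.

Let $q\ne q'$ be points of $D$, and let $\Sigma=\iota(\partial B(0,1/5n))$.
By Lemma \ref{lem:fill}, the geodesic cone from $q$ over $\Sigma$ contains $q'$.
So $qq'$ extends beyond $q'$ to a point of $\Sigma$.
Repeating the argument from that point, we see that $qq'$ lies on a geodesic with both ends in $\Sigma$.
Along the sequence, these geodesics converge to a chord of the flat, with unit direction $u$.

Suppose that $q$ and $q'$ have the same limit $\psi(h)$.
Let $f$ be convex and uniformly Lipschitz, with a limit whose composition $g$ with $\psi$ is smooth.
Convergence of convex functions along the chord gives
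\[f(q')-f(q)=|qq'|\,(\partial_ug(h)+o(1)).\]
Applied to the functions $\dist_{a_i}^2$, this gives $\phi(q')-\phi(q)=|qq'|(u+o(1))$, and the same formula holds for $\phi'$.
This proves (1)--(3) for such pairs.
For pairs with distinct limits they follow from uniform convergence.

In (4), the map $\iota\circ\phi$ sends $D'$ into $D$ and moves its points by at most $R/10$.
Apply Lemma \ref{lem:fill} with the geodesic homotopy on $\partial D'$.
\end{proof}

\section{Blow-ups}\label{sec:blow}

In this section we reduce Theorem \ref{thm:cell} to points of a single type and study the limits seen from those points.
Fix $p\in X^n$ with $n\ge1$, and a tiny ball $B(p,r)$ such that $B(p,10r)$ has dimension $n$.
Let $S$ be its boundary sphere and $\mathcal R$ the set of regular points of $X^n$ in $B(p,r/10)\setminus\{p\}$.
For $x\in\mathcal R$ fix an isometry $T_x\cong\R^n$, so that the logarithmic map $\log_x$ takes values in $\R^n$.

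\subsection{Types}

We call the elements of $\mathcal L=S\times[0,\infty)$ \textit{labels}.
Let $\lambda_{x,t}(b,s)$ be the point of $xb$ at distance $\min\{st,|xb|\}$ from $x$.
Define a pseudometric on $\mathcal L$ by
\[d_{x,t}(\cdot,\cdot)=t^{-1}|\lambda_{x,t}(\cdot)\,\lambda_{x,t}(\cdot)|.\]
By comparison, these pseudometrics form a precompact family for locally uniform convergence.
Let $\mathcal A_x$ be the closure of $\{d_{x,t}\mid0<t\le|xp|^{1/2}\}$.

The \textit{type} of $x$ is the triple $(x,\log_x|_S,\mathcal A_x)$.
With the uniform and Hausdorff topologies on the last two entries, the types form a relatively compact subset of a metric space.
Fix a limit $\mathfrak t$ of types whose first entry is $p$.

\begin{prop}\label{prop:main}
For every $\varepsilon>0$, the points of $\mathcal R$ with types sufficiently close to $\mathfrak t$ lie in a single $n$-dimensional $\varepsilon$-cell in $B(p,r)$.
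\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:cell} from Proposition \ref{prop:main}]
By compactness, finitely many cells contain all points of $\mathcal R$ near $p$.
The cells are closed, so they cover a neighborhood of $p$ in $X^n$.
They lie in $X^n$ because $B(p,r)$ has dimension $n$.
\end{proof}

Call a sequence $(x_l,t_l)$ \textit{admissible} if the types of $x_l$ converge to $\mathfrak t$ and $t_l\to0$.
Let $\mathcal A$ be the third entry of $\mathfrak t$, and let $\bar b\in\R^n$ be the limit of the unit vectors $\log_{x_l}b/|x_lb|$.

If $t_l\ge|x_lp|^{1/2}$, then $d_{x_l,t_l}$ converges to the metric of $T_p$.
Hence $\mathcal A$ is exactly the set of limits of $d_{x_l,t_l}$ along admissible sequences.
It is compact, connected, and invariant under rescaling.
It is also totally ordered, since $d_{x,t}\le(1+o(1))d_{x,t'}$ on bounded sets when $t\le t'\to0$.

Let $\theta(d)$ be the integral of $d$ against a fixed, rapidly decaying measure of full support on $\mathcal L\times\mathcal L$, minus a constant.
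Then $\theta$ is continuous and strictly monotone, so we can write
\[\mathcal A=\{d_\sigma\mid0\le\sigma\le\bar\sigma\},\qquad\theta(d_\sigma)=\sigma.\]

Let $(Y_\sigma,o)$ be the metric quotient of $(\mathcal L,d_\sigma)$.
It is a limit of spaces $(t_l^{-1}X,x_l)$, hence a GCAT($0$) space of dimension at most $n$.
Every $b\in S$ labels a ray from $o$, and every ray from $o$ has a label.
For $\sigma\le\sigma'$ there is a label-preserving $1$-Lipschitz surjection $Y_{\sigma'}\to Y_\sigma$.
We have $Y_{\bar\sigma}=T_p$ and $Y_0=\R^n$.
The map to $Y_0$ is denoted by
\[\log:Y_\sigma\to\R^n,\qquad(b,s)\mapsto s\bar b.\]
It is the limit of $t_l^{-1}\log_{x_l}$.

Let $\beta_b$ be the Busemann function of the ray $b$, with $\beta_b(o)=0$.
By Lemma \ref{lem:bus}, it is the limit of $t_l^{-1}(\dist_b-|bx_l|)$.
As a function on labels it is continuous in $(b,\sigma)$.
It is nondecreasing in $\sigma$ and satisfies $\beta_b\ge-\langle\log,\bar b\rangle$.
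Put
\[K_\sigma=\{s\bar b\mid s\ge0,\ \beta_b=-\langle\log,\bar b\rangle\text{ on }Y_\sigma\}\cup\{0\}.\]

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item The cones $K_\sigma$ decrease with $\sigma$ and have closed graph, and $K_0=\R^n$.
\item A unit vector $w$ lies in $K_\sigma$ if and only if $Y_\sigma$ has mutually asymptotic rays, one from each point, along which $\langle\log,w\rangle$ increases at unit rate.
\item Every point of $K_\sigma$ has exactly one preimage under $\log$.
\item $K_\sigma$ is convex, and its largest linear subspace corresponds to the maximal Euclidean factor of $Y_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from the properties of $\beta_b$, and (2) from Lemma \ref{lem:bus}.
For (3), if $\log q=s\bar b$ and $\beta_b=-\langle\log,\bar b\rangle$, then $|oq|=s=-\beta_b(q)$, so $q$ lies on the ray $b$.

Let $w,w'\in K_\sigma$ be independent unit vectors.
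The Busemann function of $w'$ has constant slope along the rays of $w$.
So at every point the two rays make their Tits angle $\angle(w,w')$ and bound a flat sector.
The rays inside these sectors satisfy (2) for the vectors between $w$ and $w'$.
This proves convexity.

If $\pm w\in K_\sigma$, then every point lies on a line between the two corresponding ideal points, so $Y_\sigma$ splits along $w$.
Conversely, suppose that rays $b^\pm$ form a line factor.
Then $0=\beta_{b^+}+\beta_{b^-}\ge-\langle\log,\bar b^++\bar b^-\rangle$.
Since $\log$ is onto, $\bar b^-=-\bar b^+$ and equality holds.
\end{proof}

\subsection{Pairs}

Let $(x_l,t_l)$ and $(x_l',t_l)$ be admissible, with $|x_lx_l'|/t_l$ bounded.
We call a limit $(Y,o,o')$ of $(t_l^{-1}X,x_l,x_l')$ a \textit{limit pair}.
Both $(Y,o)$ and $(Y,o')$ are labelled spaces from the family above.
Denote their logarithms by $\log$ and $\log'$, and put $w=\log o'$.

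For $\mu>0$, let $\sigma(\mu)$ and $\sigma'(\mu)$ be the parameters of $(\mu^{-1}Y,o)$ and $(\mu^{-1}Y,o')$.
They are continuous and nondecreasing in $\mu$.
Rays with the same label stay within $|oo'|$ of each other, so the two functions have a common limit $\tau$ as $\mu\to\infty$.
The space $Y_\tau$ is the asymptotic cone of $Y$.

\begin{lem}\label{lem:pair}
\begin{enumerate}
\item $|bx_l'|-|bx_l|=-\langle\log_{x_l}x_l',\bar b\rangle+o(|x_lx_l'|)$ for every $b\in S$.
\item $\log=w+\log'$. The point $(b,s)$ from $o$ and the point $(b,s')$ from $o'$ are at distance $|w+(s'-s)\bar b|$.
\item $w\in K_\tau$ or $-w\in K_\tau$.
\item If $w\ne0$, there are $\sigma$ and $q\in Y_\sigma$ with $\log q=\pm w/|w|$ and $T_q\cong Y_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $x_lx_l'$ beyond $x_l'$ to a point of $S$.
The maps $\log_{x_l}$ and $\log_{x_l'}$ are uniformly close on $S$.
So the unit tangent vectors of $x_lx_l'$ at its two ends, read in $\R^n$, differ by $o(1)$.
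Statement (1) follows from the first variation formula and the convexity of $\dist_b$.
We also obtain $\log'o=-w$.

For the rest we may assume $w\neq0$.
Since the logarithms are $1$-Lipschitz,
\[\angle_o(o',b)\ge\angle(w,\bar b),\qquad\angle_{o'}(o,b)\ge\pi-\angle(w,\bar b).\]
The two rays $b$ are asymptotic.
Hence equality holds, and they bound a possibly degenerate flat half-strip with these angles \cite[II.9.3]{BH}.
The map $\log$ is $1$-Lipschitz on the directions of the strip at $o$ and preserves the angle between the two extreme ones.
So it maps the strip isometrically onto $[0,w]+[0,\infty)\bar b$.
This proves (2).

For (3), assume by symmetry that $\sigma'(1)\ge\sigma(1)$.
The label-preserving map $g:(Y,o')\to(Y,o)$ is $1$-Lipschitz, moves points by at most $|w|$, and satisfies $\log\circ g=\log-w$.
So its orbits lie on mutually asymptotic rays along which $\log$ moves at unit speed in the direction $-w$.
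By Lemma \ref{lem:cone}(2), $-w\in K_{\sigma(\mu)}$ for all $\mu$, and hence $-w\in K_\tau$.

We prove (4).
If $\sigma(\mu)$ takes some value twice, then it is periodic in $\log\mu$ and monotone, hence constant.
In that case $Y\cong Y_\tau$ is a cone with vertex $o$.
We then use the base point $o'$, take $q=o$, and rescale.
The same applies to $\sigma'$.

Otherwise both functions increase strictly to $\tau$, so $\sigma(\mu)=\sigma'(\mu')$ for some $\mu,\mu'$.
This gives a label-preserving homothety $g:(Y,o)\to(Y,o')$ of ratio $\nu=\mu'/\mu$, with $\log\circ g=w+\nu\log$.
If $\nu\ne1$, then $g$ has a fixed point $q$, with $\log q=w/(1-\nu)$ and $T_q\cong Y\cong Y_\tau$.
Again we rescale.
If $\nu=1$, the proof of (3) applies to both $g$ and $g^{-1}$, so $\pm w\in K_\tau$.
Then the cone $Y_\tau$ splits along $w$, and we take $q$ on its line factor.
\end{proof}

\subsection{Generic directions}

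The next lemma is the key point.
It concerns all the spaces $Y_\sigma$ at once.
Its second step adapts the classical estimate for the singular points of one convex body \cite{AK} to a nested family.

\begin{lem}\label{lem:null}
Let $E\subset\R^n$ be the set of all $\log q$, where $\sigma\in[0,\bar\sigma]$, $q\in Y_\sigma$, and $T_q$ does not split off $\R^{n-1}$.
Then $E$ is a cone of Lebesgue measure zero.
\end{lem}

\begin{proof}
The family is invariant under rescaling, so $E$ is a cone and it suffices to consider $q\in B(o,1)$.
Fix an increasing sequence of finite subsets of $S\times\{10\}$ with dense union.
For such a subset $\{b_1,\dots,b_N\}$, put
\[F=(\dist_{b_i}):Y_\sigma\to\R^N,\qquad U_\sigma=F(Y_\sigma)+[0,\infty)^N.\]
Lemma \ref{lem:net} applies on $B(o,1)$ with an error which is independent of $\sigma$ and tends to zero along the sequence.
We may assume it is at most $1/2$.
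The sets $U_\sigma$ are closed, convex, and decreasing in $\sigma$, and $F(q)\in\partial U_\sigma$.
Let $L(q)$ be the orthogonal complement of the normal cone of $U_\sigma$ at $F(q)$.

\step{Step 1}
We show that $T_q$ splits off $\R^{n-1}$ if $\dim L(q)\ge n-1$ for every subset in the sequence.

The differential $dF:T_q\to\R^N$ has convex components and satisfies the inequality of Lemma \ref{lem:net}.
The set $dF(T_q)+[0,\infty)^N$ is closed and contains the tangent cone of $U_\sigma$ at $F(q)$.
So for $u\in L(q)$ there are $\xi^\pm\in T_q$ with $dF(\xi^\pm)\le\pm u$.
Their midpoint has $dF\le0$, hence is the vertex.
By convexity $dF(\xi^+)+dF(\xi^-)\ge0$, and therefore $dF(\xi^\pm)=\pm u$.

Thus $L(q)\subset dF(T_q)$, and $dF$ is uniformly bi-Lipschitz for the maximum norm.
Passing to a limit along the sequence, we obtain a bi-Lipschitz map $e:\R^{n-1}\to T_q$ such that $\langle e(h),\xi\rangle$ is linear in $h$ for every $\xi\in T_q$.
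Then $e(h)$ and $e(-h)$ span a line factor for every $h\ne0$.
So the Euclidean factor of $T_q$ has dimension at least $n-1$.

\step{Step 2}
Fix one subset.
We show that the points $q$ with $\dim L(q)\le n-2$, for all $\sigma$ together, have a null image under $\log$.

At such a point choose $m=N-\dim L(q)$ independent inner normals $\nu_i(q)$.
After a countable decomposition, we may assume that $m$ is fixed and that the $\nu_i(q)$ are as close as we wish to fixed independent vectors $\nu_i$.
Let $A(u)$ consist of the number $\sum_i\langle\nu_i,u\rangle$ and the projection of $u$ to $\{\nu_i\}^\perp$.
This linear map takes values in a space of dimension at most $n-1$.
It vanishes only at $0$ on the cone $\{u\mid\langle\nu_i,u\rangle\ge0\text{ for all }i\}$.
Hence $|u|\le M|A(u)|$, for some $M$, on this cone and on the nearby cones defined by the $\nu_i(q)$.

Let $q\in Y_\sigma$ and $q'\in Y_{\sigma'}$ be two such points, with $\sigma\le\sigma'$.
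Since $F(q')\in U_\sigma$, the estimate applies to $u=F(q')-F(q)$.
The image $\bar q\in Y_\sigma$ of $q'$ satisfies $F(\bar q)\le F(q')$.
By Lemma \ref{lem:net},
\[|\log q-\log q'|\le|q\bar q|\le2\max_i\,(F_i(\bar q)-F_i(q))\le2M|A(u)|.\]
So the image is a Lipschitz image of a subset of $\R^{n-1}$.
\end{proof}

For $a\in S$, we denote by $z_\sigma\in Y_\sigma$ the point with label $(a,1)$.

\begin{prop}\label{prop:dir}
There are $\sigma^*\in[0,\bar\sigma]$, $\alpha\in(0,1)$, and $a\in S$ such that $v=\bar a$ has the following properties.
\begin{enumerate}
\item $v$ is an interior point of $K_{\sigma^*}$.
\item There is a bi-Lipschitz open embedding $\chi$ of a ball around $0\in\R^n$ into $T_p$, with $\chi(0)=z_{\bar\sigma}$, such that $\log\circ\chi$ has an invertible derivative at $0$.
\item For every $\sigma$, the tangent cone at $z_\sigma$ splits off $\R^{n-1}$.
\item If a limit pair has $w\ne0$ and $w$ makes an angle at most $\alpha$ with $v$ or $-v$, then $\tau\le\sigma^*$.
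\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_c$ be the supremum of those $\sigma$ for which $K_\sigma$ has interior points.

Suppose first that $K_{\sigma_c}$ has interior points, and put $\sigma^*=\sigma_c$.
The cones $K_\sigma$ with $\sigma>\sigma^*$ are nested and convex with empty interior.
So they lie in a common hyperplane $H$.
Let $O$ be the interior of $K_{\sigma^*}$ with $H$ removed.

Otherwise, by Lemma \ref{lem:cone}(1), there is $\sigma^*<\sigma_c$ such that $K_{\sigma^*}$ contains no half-space.
Being convex with nonempty interior $O$, this cone contains no hyperplane.
So no $Y_\sigma$ with $\sigma\ge\sigma^*$ splits off $\R^{n-1}$.

The map $\log:T_p\to\R^n$ is Lipschitz and onto.
By Rademacher's theorem and the area formula, almost every point of $\R^n$ has a preimage with a chart as in (2).
Choose such a point $v\in O$ with $\pm v\notin E$, and rescale it to unit length.
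This gives (1)--(3).

In the first case, (4) follows from Lemma \ref{lem:pair}(3), since $v\notin H$.
In the second case, suppose that (4) fails for every $\alpha$.
Lemma \ref{lem:pair}(4) gives points $q_l\in Y_{\sigma_l}$ with $\log q_l\to\pm v$ and $T_{q_l}\cong Y_{\tau_l}$, where $\tau_l>\sigma^*$.
A limit point of $q_l$ has logarithm outside $E$.
By Lemma \ref{lem:split}, a limit of the $Y_{\tau_l}$ splits off $\R^{n-1}$, a contradiction.
\end{proof}

\section{Cells}\label{sec:cell}

In this section we prove Proposition \ref{prop:main}.
Fix the data of Proposition \ref{prop:dir}.
Choose $\Lambda\ge1$ such that $\chi$ is $\Lambda$-Lipschitz and the derivative of $\log\circ\chi$ at $0$ has a $\Lambda$-Lipschitz inverse.
We use small constants
\[\varepsilon\gg\eta\gg\delta\gg\rho\gg c\gg\delta',\]
each chosen in terms of these data and of all earlier choices.
From now on $\varkappa(\delta)$ may depend on the choices made before $\delta$.
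We construct a $C\varepsilon$-cell, which suffices.

\subsection{Frames}

Put $w_1=v$ and $b_1=a$.
For $i=2,\dots,n$, let $\tau_i$ be the largest $\sigma$ such that $K_\sigma$ contains a unit vector at distance at least $\eta$ from the span of $w_1,\dots,w_{i-1}$.
Let $w_i=\bar b_i$ be such a vector, with $\beta_{b_i}=-\langle\log,w_i\rangle$ on $Y_\sigma$ for all $\sigma\le\tau_i$.

Call $i$ \textit{active} at $\sigma$ if $i=1$ or $\sigma\le\tau_i$.
Since $\tau_2\ge\dots\ge\tau_n$, every unit vector of $K_\sigma$ lies within $\eta$ of the span of the active $w_i$.
For small $\eta$, all indices are active at $\sigma^*$, because $K_{\sigma^*}$ has interior points.

A \textit{frame at $\sigma$} is a map $\psi=\chi\circ e:B(0,\Lambda^2\rho)\to T_p$, where $e$ is a $\Lambda$-bi-Lipschitz homeomorphism of $\R^n$ fixing $0$.
We require that, after projection to $Y_\sigma$,
\begin{enumerate}
\item[(F1)] $\psi$ changes distances by at most $\delta\rho$;
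\item[(F2)] $|\beta_{b_i}(\psi(h))-\beta_{b_i}(z_\sigma)+\langle h,w_i\rangle|\le\delta\rho$ for all $h$ and all active $i$.
\end{enumerate}

\begin{lem}
If $\rho$ is small, there is a frame at every $\sigma$.
\end{lem}

\begin{proof}
Suppose not, for sequences $\sigma_l$ and $\rho_l\to0$.
We may assume that the set of active indices is constant and that $(\rho_l^{-1}Y_{\sigma_l},z_{\sigma_l})$ converges.
By Lemma \ref{lem:split}, the limit is $\R^{n-1}\times T$ with $\dim T\le1$.
The rescalings of $\chi$, $\log-v$, and $\beta_{b_i}-\beta_{b_i}(z_{\sigma_l})$ subconverge to maps $\hat\chi$, $\widehat\log$, and $\hat\beta_i$.
The composition $\widehat\log\circ\hat\chi$ is the derivative of $\log\circ\chi$.
Hence $\hat\chi$ is a $\Lambda$-bi-Lipschitz embedding of $\R^n$, and $T$ is a locally finite tree.

Let $\Pi$ be the image of $\hat\chi$.
By invariance of domain, $\Pi$ either contains or misses the product of $\R^{n-1}$ with any open edge of $T$.
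Being a manifold, $\Pi$ is the product of $\R^{n-1}$ with a line.
The map $g=(\widehat\log|_\Pi)^{-1}$ is Lipschitz and does not decrease distances.

For each active $i$, we claim that $\Pi$ contains a line which $\widehat\log$ maps isometrically in the direction $w_i$ and along which $\hat\beta_i$ decreases at unit rate.
For $i=1$, take the limit of the ray $a$.
It lies in $\Pi$ because $\chi$ is a bi-Lipschitz open embedding.
For $i\ge2$, we have $\hat\beta_i=-\langle\widehat\log,w_i\rangle$, and every point issues a ray along which this function decreases at unit rate.
Over the open edges of $T$, these rays initially stay in $\Pi$.
So $|\partial_{w_i}g|=1$ almost everywhere, and $g$ is isometric on the lines of direction $w_i$.
This proves the claim.

A $1$-Lipschitz function on Euclidean space with unit slope along a whole line is affine.
Thus $\hat\beta_i|_\Pi$ is affine, with unit gradient $-w_i^*$.
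Evaluating $\hat\beta_i$, for $i\ge2$, along the lines above gives $\langle w_i^*,w_j^*\rangle=\langle w_i,w_j\rangle$.
Choose a pointed isometry $\hat\psi:\R^n\to\Pi$ taking each active $w_i$ to $w_i^*$.
The rescalings of $e=\hat\chi^{-1}\circ\hat\psi$ give frames for large $l$, a contradiction.
\end{proof}

We next choose frames that vary slowly.
Take a partition $0=\sigma_0<\dots<\sigma_J=\bar\sigma$ containing $\sigma^*$.
We make it so fine that, on the labels involved, $d_\sigma$ and the $\beta_{b_i}$ vary by less than $\delta\rho/10$ over any three consecutive intervals.

\begin{lem}\label{lem:frame}
There are frames $\psi_j$ at $\sigma_j$ such that $\psi_j$ and $\psi_{j+1}$ are $\varkappa(\delta)\rho$-close on $B(0,\rho)$ in $Y_{\sigma_{j+1}}$.
\end{lem}

\begin{proof}
Given $\psi_j=\chi\circ e_j$, let $\psi=\chi\circ e$ be any frame at $\sigma_{j+1}$.
By (F1), $e^{-1}\circ e_j$ is $\varkappa(\delta)\rho$-close on $B(0,\rho)$ to an orthogonal map.
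Every index active at $\sigma_{j+1}$ is active at $\sigma_j$.
By (F2), the orthogonal map moves the corresponding $w_i$ by at most $\varkappa(\delta)$.
These vectors are fixed and independent, so the map is $\varkappa(\delta)$-close to an orthogonal map $A$ which fixes them.
Put $\psi_{j+1}=\psi\circ A$.
This is again a frame with the same $\delta$, so errors do not accumulate.
\end{proof}

\subsection{Tubes}

Let $Z$ be the set of points of $\mathcal R$ whose types lie in a neighborhood $\mathcal O$ of $\mathfrak t$, and let $s_0>0$.
An \textit{index} will now mean a pair $k=(x,s)\in Z\times(0,s_0]$.
We write $o(1)$ for a quantity which tends to zero, uniformly in the indices, as $\mathcal O$ shrinks and $s_0\to0$ with all other constants fixed.
Such estimates are checked by passing to limits along admissible sequences.

Define $\Phi_0:X\to\R^n$ by $\langle\Phi_0,w_i\rangle=-\dist_{b_i}$ for $i=1,\dots,n$.
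For $k=(x,s)$, put
\[z_k=\lambda_{x,s}(a,1)\in X,\qquad y_k=\Phi_0(x)+sv\in\R^n.\]
Lemma \ref{lem:pair}(1) gives $\Phi_0(x')-\Phi_0(x)=\log_xx'+o(|xx'|)$.
Applying Lemma \ref{lem:pair}(2) at the scale $\max\{s,s',|xx'|\}$, we get, for $k'=(x',s')$,
\begin{equation}\label{eq:far}
\bigl||z_kz_{k'}|-|y_k-y_{k'}|\bigr|\le o(1)\,(|y_k-y_{k'}|+s+s').
\end{equation}

Let $j$ be the largest number with $\sigma_j\le\theta(d_{x,s})$, or $j=0$ if there is none.
Represent the values of $\psi_j$ by labels.
Then $h\mapsto\lambda_{x,s}(\psi_j(h/s))$ is $2\delta$-flat of size $\rho s$.
Lemma \ref{lem:disk}, applied in a closed ball of radius $2\rho s$, gives a disk $D_k$ and a chart $\tilde\phi_k$.
By (F2) and Lemma \ref{lem:disk}(2),
\begin{equation}\label{eq:act}
\langle\tilde\phi_k,w_i\rangle+\dist_{b_i}\text{ is }\varkappa(\delta)\text{-Lipschitz on }D_k\text{ if $i$ is active at $\sigma_j$.}
\end{equation}

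\begin{lem}\label{lem:cen}
We have $\dist(z_k,D_k)=o(1)s$.
Moreover, there is $c_1=c_1(n,\Lambda)>0$ with the following property.
If a map from $D_k$ to $\R^n$ is continuous and $o(1)s$-close to $\log_x$, then its image of the inner half contains $B(sv,c_1\rho s)$.
\end{lem}

\begin{proof}
In a limit $Y_\sigma$, the parametrization of the disk is a bi-Lipschitz embedding which is $\varkappa(\delta)\rho$-close to the continuous map $\psi_j$.
For small $\rho$, the map $\log\circ\psi_j-v$ is $\delta\rho$-close to a $\Lambda^2$-bi-Lipschitz homeomorphism of $\R^n$ fixing $0$.
The second assertion follows by degree.

In particular, the inner half of the limit disk contains a point $q$ with $\log q=v$.
By Lemma \ref{lem:fill}, $q$ lies in the image of $\psi_j$.
For small $\rho$, Proposition \ref{prop:dir}(2) shows that $z_\sigma$ is the only point of this image with logarithm $v$.
Hence $q=z_\sigma$.
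\end{proof}

Call $k$ \textit{early} if $\theta(d_{x,s})\le\sigma^*+\delta'$, and \textit{late} otherwise.
Put
\[\phi_k=\begin{cases}\Phi_0&\text{if $k$ is early,}\\ \tilde\phi_k-\tilde\phi_k(z_k)+y_k&\text{if $k$ is late.}\end{cases}\]
For small $\delta'$, an early index has $\sigma_j\le\sigma^*$, so \eqref{eq:act} holds for all $i$.
For $\sigma\le\sigma^*$ we have $\beta_{b_i}(z_\sigma)=-\langle v,w_i\rangle$, and the left side is continuous in $\sigma$.
Therefore, for every index,
\begin{equation}\label{eq:chart}
\phi_k-\tilde\phi_k\text{ is }\varkappa(\delta)\text{-Lipschitz on }D_k,\qquad|\phi_k(z_k)-y_k|\le\varepsilon cs.
\end{equation}
Put $T_k=D_k\cap\bar B(z_k,2cs)$.
The map $\phi_k$ is $(1+\varepsilon)$-bi-Lipschitz on $D_k$, and $\phi_k(T_k)\supset B(y_k,cs)$.

We call $k$ and $k'$ \textit{neighbors} if $|y_k-y_{k'}|\le c\varepsilon^{-2}\max\{s,s'\}$.

\begin{lem}\label{lem:nb}
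If $\mathcal O$ and $s_0$ are small, then any neighbors $k,k'$ satisfy the following.
\begin{enumerate}
\item If $s'\le s$, then $T_{k'}\subset D_k$.
\item Unless both are early, $0.9\le s'/s\le1.1$, the map $\phi_{k'}-\phi_k$ is $\varepsilon$-Lipschitz on $D_k$, and for $q\in D_k$,
\[|\phi_{k'}(q)-\phi_k(q)|\le C\varepsilon\,(|y_k-y_{k'}|+|qz_k|+cs).\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider a sequence of neighbors with $\mathcal O$ shrinking to $\mathfrak t$ and $s_0\to0$.
Assume $s'\le s$, and pass to a limit pair at the scale $s$.
With $\mu=\lim s'/s$, put
\[u=\lim\,(y_{k'}-y_k)/s=w+(\mu-1)v,\qquad|u|\le c\varepsilon^{-2}.\]

\step{Case 1: $w\ne0$ and $w$ makes an angle at most $\alpha$ with $\pm v$}
By Proposition \ref{prop:dir}(4), $\tau\le\sigma^*$.
So both indices are eventually early, and only (1) needs proof.
Note that $\mu$ may be zero.

By Lemma \ref{lem:pair}(2), $\log_{x'}+\log_xx'$ is $o(1)s$-close to $\log_x$ on $D_k$.
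By Lemma \ref{lem:cen}, $\log_{x'}$ maps the inner half of $D_k$ onto a set containing $B(s'v,c_1\rho s/2)$.

Let $D'\subset D_{k'}$ be the subdisk of radius $20cs'$ centered at a point nearest to $z_{k'}$.
For $q\in D'$, there is a point $\tilde q$ in the inner half of $D_k$ with $\log_{x'}\tilde q=\log_{x'}q$.
Now rescale by $s'$ at $x'$.
The limit is some $Y_\sigma$ with $\sigma\le\sigma^*$, and the common logarithm lies within $Cc$ of $v$, hence in $K_\sigma$.
By Lemma \ref{lem:cone}(3), $|q\tilde q|=o(1)s'$.
Lemma \ref{lem:disk}(4) gives (1).

\step{Case 2: all other configurations}
Here $|w|+|1-\mu|\le3|u|/\sin\alpha$.
For small $c$, the scales are therefore comparable as stated, and the argument below is symmetric in $k$ and $k'$.
Moreover, $\theta(d_{x,s})$ and $\theta(d_{x',s'})$ differ by less than the smallest gap of the partition.
So the two indices use equal or consecutive frames.
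By Lemma \ref{lem:frame}, their flat maps are $\varkappa(\delta)\rho s$-close, up to a negligible change of size.

Lemma \ref{lem:disk}(4), applied to the central subdisk of $D_{k'}$ of radius $\rho s/100n$, shows that the inner half of this subdisk lies in $D_k$.
This gives (1).
Lemma \ref{lem:disk}(3) and \eqref{eq:chart} give the Lipschitz estimate in (2).

It remains to compare the charts at one point.
Let $Y_\sigma=(Y,o)$, and let $z,z'$ be the limits of $z_k,z_{k'}$.
Both lie in the limit of $D_k$.
By Lemma \ref{lem:pair}, we have $|zz'|=|u|$, $\log z'-\log z=u$, and
\[\beta_{b_i}(z')-\beta_{b_i}(z)=-\langle u,w_i\rangle\]
for every $i$ active at $\sigma$.
For $i=1$ this follows from Lemma \ref{lem:pair}(1), and for $i\ge2$ from the choice of $b_i$.

Put $u'=\lim(\tilde\phi_k(z_{k'})-\tilde\phi_k(z_k))/s$, and let $V$ be the span of the $w_i$ active at $\sigma$.
Since $\sigma_j\le\sigma$, \eqref{eq:act} shows that the projections of $u$ and $u'$ to $V$ differ by at most $\varkappa(\delta)|u|$.
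Their norms also differ by at most $\varkappa(\delta)|u|$.
By Lemma \ref{lem:pair}(3), $w$ or $-w$ lies in $K_\sigma$.
Since $v\in V$, we obtain
\[\dist(u,V)\le\eta|w|\le\eta|u|/\sin\alpha.\]
Hence $|u-u'|\le\varepsilon|u|$.
Together with \eqref{eq:chart}, this bounds $|\phi_{k'}-\phi_k|$ at $z_{k'}$ by $C\varepsilon(|y_k-y_{k'}|+cs)$.
The Lipschitz estimate now gives (2).
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $s_0$ and $\mathcal O$ so small that Lemma \ref{lem:nb} holds and the terms $o(1)$ in \eqref{eq:far} and Lemma \ref{lem:cen} are much smaller than $\varepsilon c$.
Shrink $\mathcal O$ further so that $\diam\Phi_0(Z)<cs_0/4$.
Put $W=\bigcup_kT_k$.

Choose a maximal family of late indices $m=(x_m,s_m)$ whose distinct members satisfy $|y_m-y_{m'}|\ge c\max\{s_m,s_{m'}\}$.
Let $\zeta_m:X\to[0,1]$ be $(cs_m)^{-1}$-Lipschitz, equal to $1$ on $B(z_m,4cs_m)$, and zero outside $B(z_m,5cs_m)$.

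Suppose that $\zeta_m$ is nonzero somewhere on $T_k$.
By \eqref{eq:far}, $m$ is a neighbor of $k$ with $|y_m-y_k|\le8c\max\{s,s_m\}$.
By Lemma \ref{lem:nb}, $s_m$ is comparable to $s$.
So there are at most $C$ such $m$.
If $k$ is late, maximality gives an $m$ with $\zeta_m=1$ on $T_k$.

Define $\Phi:W\to\R^n$ by
\[\Phi=\Phi_0+\frac{\sum_m\zeta_m\,(\phi_m-\Phi_0)}{\max\{1,\sum_m\zeta_m\}}.\]
On $T_k$ this is a convex combination of charts of neighbors of $k$.
Indeed, $\Phi_0$ has positive weight there only if $k$ is early, and then $\Phi_0=\phi_k$.
By Lemma \ref{lem:nb},
\begin{equation}\label{eq:near}
|\Phi-\phi_k|\le C\varepsilon cs\quad\text{on }T_k.
\end{equation}

We claim that $\Phi$ is $(1+C\varepsilon)$-bi-Lipschitz.
Let $q\in T_k$ and $q'\in T_{k'}$, with $s'\le s$.
If $|y_k-y_{k'}|>cs/\varepsilon$, the claim follows from \eqref{eq:far} and \eqref{eq:near}.

Otherwise $q'\in D_k$ by Lemma \ref{lem:nb}(1).
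Each chart with positive weight at $q$ or $q'$ belongs to a neighbor of $k$ whose center $y$ is within $C(|qq'|+cs)$ of $y_k$.
By Lemma \ref{lem:nb}(2), its difference from $\phi_k$ is $\varepsilon$-Lipschitz on $D_k$ and has norm at most $C\varepsilon(|qq'|+cs)$ at $q$.
All late indices involved have scales comparable to $s$.
So the weights at $q$ and $q'$ differ by at most $C\min\{1,|qq'|/cs\}$.
Therefore
\[|(\Phi-\phi_k)(q)-(\Phi-\phi_k)(q')|\le C\varepsilon|qq'|.\]
Since $\phi_k$ is $(1+\varepsilon)$-bi-Lipschitz on $D_k$, the claim follows.

By \eqref{eq:near} and degree, $\Phi(T_k)$ contains $B(y_k,cs/2)$.
Fix $x_0\in Z$ and put $B^*=B(\Phi_0(x_0)+s_0v,\,cs_0/4)$.
For $x\in Z$, the convex hull of $\Phi_0(x)$ and $B^*$, with the point $\Phi_0(x)$ removed, is covered by the balls $B(y_{(x,s)},cs/2)$.
So it lies in $\Phi(W)$.

Let $\Omega$ be the closure of the union of these convex hulls.
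It is compact and star-shaped with respect to every point of $B^*$.
The inverse of $\Phi$ extends to a $(1+C\varepsilon)$-bi-Lipschitz embedding of $\Omega$.
This embedding sends $y_{(x,s)}$ into $T_{(x,s)}$.
Letting $s\to0$, we see that it sends $\Phi_0(x)$ to $x$.
Its image is thus a $C\varepsilon$-cell containing $Z$.
This completes the proof of Proposition \ref{prop:main}, and hence of Theorem \ref{thm:cell}.
\end{proof}

\end{document}
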